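\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\def\Z{{\bf Z}}
\def\P{{\bf P}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\kk{{\bf k}}
\def\bx{{\bf x}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title{Lines on hypersurfaces of any degree over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hypersurface of degree $d\ge2$ and dimension $n$ over a finite field $\F_q$ of characteristic $p$. The Chevalley--Warning theorem produces an $\F_q$-line in $X$ when $n\ge d(d+1)/2$. We obtain the following results in much smaller dimensions:
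\begin{itemize}
\item if $X$ is smooth, $n\ge 4d+2$, $p>d$, and $q\ge d^4$, then $X$ contains an $\F_q$-line;
\item if $X$ is smooth, $n\ge d+1$, and $p$ is large in terms of $d$, the same is true;
\item if $n\ge d(1+\frac12\log_2d)$, with no condition on $X$ or $q$, the scheme of lines in $X$ has a zero-cycle of degree $1$.
\end{itemize}
The first statement comes from an explicit estimate for the number of rational linear spaces of any dimension in $X$. We also treat mildly singular hypersurfaces and give examples without lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^{n+1}$ be a hypersurface of degree $d\ge 2$ over a finite field $\F_q$ of characteristic $p$ and let $F(X)$ be its scheme of lines. When $n+2>d(d+1)/2$, this scheme is a degeneration of Fano varieties, and it has an $\F_q$-point by \cite{esn,fak}. Lines exist over $\overline{\F_q}$ in a much larger range, namely $2n>d$, and one would like to know when some of them are rational.

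For cubics, this problem was studied by Debarre, Laface, and Roulleau \cite{dlr}. They prove for instance that smooth cubic threefolds contain $\F_q$-lines when $q\ge11$. Their starting point, the Galkin--Shinder formula, is special to degree $3$. In higher degrees, de Frutos-Fern\'andez, Garai, Isham, Murayama, and Smith \cite{fgims} show that a smooth $X$ of dimension $n\ge\max(2d-2,3)$ contains an $\F_q$-line, provided $p$ lies outside a finite set which depends on $d$ and $n$. They have a similar result for $r$-planes. Their proof spreads out an irreducibility theorem of Beheshti--Riedl \cite{br} over $\C$ and gives no value for $p$ or $q$. Yu's recent proof \cite{yu} of the Debarre--de Jong conjecture is also over $\C$.

Our main result (Theorem~\ref{main}) is an explicit estimate for the number of rational $r$-planes in any smooth $X$, valid as soon as $p>d$. It shows that $X$ contains an $\F_q$-line whenever
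$$n>2d\qquad\text{and}\qquad q\ge d^{\,2(n+2)/(n-2d)}.$$
For example, $q\ge d^4$ suffices when $n\ge 4d+2$, and the exponent tends to $2$ as $n/d$ grows. For $r$-planes, the same condition $q\ge d^4$ suffices when $n+2\ge4\binom{d+r}{r}$, whatever the value of $r$ (Corollary~\ref{exist}). A by-product is that the scheme of $r$-planes is irreducible of the expected dimension in all characteristics $p>d$, when $n+2>2\binom{d+r}{r}$ (Corollary~\ref{irred}).

The proof is short and uses nothing about the geometry of $F(X)$. We detect the equations of an $r$-plane with additive characters. For each character, we choose a basis of the plane adapted to it and apply Deligne's bound to the sum over a single basis vector. Character sums of this kind are usually estimated by differencing, at a cost which is at least exponential in $d$ (see \cite{bra}, and \cite{kz} for forms of high rank over finite fields). The general idea of replacing differencing with cohomological estimates appears in the circle method over function fields in \cite{saw,hl}.

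When $p$ is allowed to be large, one can go down to $n\ge d+1$ (Corollary~\ref{large}). This is optimal within one unit for infinitely many $d$ (Example~\ref{fermat}). For smooth $X$, the geometric input is a standard property of the lines through a general point. We show that it persists for singular $X$ whose discrepancies are at least $2$, with no further condition on the dimension of the singular locus (Theorem~\ref{mild}). Some condition is needed: over every finite field, there are geometrically integral hypersurfaces of dimension about $3d/2$ with no rational lines (Example~\ref{norm}).

For arbitrary $X$ and $q$, we prove that $X$ contains lines over finite extensions of coprime degrees once $n\ge d(1+\frac12\log_2d)$, and similarly for $r$-planes (Theorem~\ref{index}). The method is the d\'evissage of Euler characteristics of \cite{elw,wit}.

These results are not a complete answer. We do not treat smooth hypersurfaces with $n=d$, and in particular say nothing about the cubic threefolds over $\F_7$, $\F_8$, and $\F_9$ left open in \cite{dlr}. For arbitrary singularities, or for arbitrary $p\le d$, we obtain a zero-cycle of degree $1$ and not a rational line.

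\section{Definitions and tools}

\subsection{Schemes of linear spaces}\label{sfano}

Let $\kk$ be a field, let $V$ be a $\kk$-vector space of dimension $n+2$, and let $X\subset\P(V)$ be the hypersurface defined by a form $f$ of degree $d\ge2$. For $r\ge1$, we denote by $W$ the space of forms of degree $d$ in $t_0,\dots,t_r$ and we set
$$m:=\dim(W)=\binom{d+r}{r}.$$
Each $\bx=(x_0,\dots,x_r)\in V^{r+1}$ gives an element
$$f_\bx:=f(t_0x_0+\dots+t_rx_r)$$
of $W$. The equation $f_\bx=0$ defines the scheme $F_r(X)\subset\Gr(r,\P(V))$ of $r$-planes contained in $X$. All its components have dimension at least
$$\delta:=(r+1)(n+1-r)-m.$$

Let $\Lambda\subset X$ be an $(r-1)$-plane defined over $\kk$. Fix a basis $x_0,\dots,x_{r-1}$ of the corresponding vector space and let $x_r$ vary in a complement. This identifies the $r$-planes in $X$ that contain $\Lambda$ with a subscheme of $\P^{n+1-r}_\kk$ defined by
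\begin{equation}\label{wj}
w_j:=\binom{d-j+r-1}{r-1}\quad\text{forms of degree $j$, for each $j\in\{1,\dots,d\}$}.
\end{equation}
Some of these forms may be zero. We have $\sum_jw_j=\binom{d+r-1}{r}$. In particular, the scheme $F(X,x)\subset\P^n$ of lines through a point $x\in X$ is defined by $d$ forms, of degrees $1,\dots,d$.

\subsection{The Deligne and Lang--Weil estimates}\label{sdel}

Let $\psi$ be a nontrivial additive character of $\F_q$. Let $P\in\F_q[z_1,\dots,z_s]$ be a polynomial of degree $d$ prime to $p$, whose homogeneous part of degree $d$ defines a smooth hypersurface in $\P^{s-1}$. By \cite[Th\'eor\`eme (8.4)]{del}, one has
\begin{equation}\label{deligne}
\Bigl|\sum_{z\in\F_q^s}\psi(P(z))\Bigr|\le(d-1)^sq^{s/2}.
\end{equation}
The terms of lower degree are arbitrary; this is the feature that we use.

For an $\F_q$-scheme $Y$, we write $N_1(Y):=\Card(Y(\F_q))$. If $Y\subset\P^M$ is a geometrically irreducible variety of dimension $e$, then $N_1(Y)=q^e+O(q^{e-1/2})$, with a constant that depends only on $M$, $e$, and $\deg(Y)$ (\cite[Theorem~1]{lw}).

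\subsection{Free rational curves}\label{sfree}

Let $Y$ be a smooth projective variety over an uncountable algebraically closed field of characteristic $0$ and let $y\in Y$ be a very general point. Every nonconstant morphism $g\colon\P^1\to Y$ with $g(0)=y$ is \emph{free}: the bundle $g^*T_Y$ is globally generated (\cite[Theorem~II.3.11]{kol}). The tangent space at $g$ to the scheme of morphisms that send $0$ to $y$ is $H^0(\P^1,g^*T_Y(-1))$. It therefore has dimension $-\deg(g^*K_Y)$.

\subsection{Euler characteristics}

The following is a special case of the d\'evissage principle of \cite[Section~2]{wit} (see also \cite{elw}).

\begin{lemm}\label{dev}
Let $Z\subset\P^M_{\F_q}$ be a closed subscheme and let $\ell$ be a prime number which divides the degree of every closed point of $Z$. Then $\ell$ divides $\chi(\cF)$ for every coherent sheaf $\cF$ on $\P^M_{\F_q}$ whose support is contained in $Z$.
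\end{lemm}

\begin{proof}
By induction on the dimension of the support, the Grothendieck group of these sheaves is generated by the direct images of the sheaves $\cO_Y$, where $Y$ is the normalization of an integral closed subscheme of $Z$. Such a $Y$ is geometrically integral over the finite field $K:=H^0(Y,\cO_Y)$. By the Lang--Weil estimate, it has a point over some extension of $K$ of degree prime to $\ell$. The hypothesis then forces $\ell\mid[K:\F_q]$. The cohomology groups of $\cO_Y$ are $K$-vector spaces, so their dimensions over $\F_q$ are divisible by $\ell$.
\end{proof}

\section{Smooth hypersurfaces}

\subsection{The distribution of linear sections}

We keep the notation of Section~\ref{sfano}, with $\kk=\F_q$, and show that the forms $f_\bx$ are evenly distributed in $W$.

\begin{prop}\label{equi}
Assume $p>d$. Let $V_0\subset V$ be a subspace of dimension $s\ge2$ such that $f$ defines a smooth hypersurface in $\P(V_0)$. For all $g\in W$, we have
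$$\Bigl|\frac{\Card\{\bx\in V^{r+1}\mid f_\bx=g\}}{\Card(V^{r+1})}-\frac1{q^m}\Bigr|\le\Bigl(\frac{d-1}{\sqrt q}\Bigr)^{s}.$$
\end{prop}

\begin{proof}
For each linear form $\lambda$ on $W$, set
$$S(\lambda):=\frac1{\Card(V^{r+1})}\sum_{\bx\in V^{r+1}}\psi\bigl(\lambda(f_\bx)\bigr).$$
The proportion of those $\bx$ for which $f_\bx=g$ is $q^{-m}\sum_\lambda\psi(-\lambda(g))S(\lambda)$. Since $S(0)=1$, it is enough to prove
\begin{equation}\label{slambda}
|S(\lambda)|\le\Bigl(\frac{d-1}{\sqrt q}\Bigr)^{s}\qquad\text{for all }\lambda\ne0.
\end{equation}

Fix $\lambda\ne0$. Since $p>d$, no multinomial coefficient of degree $d$ vanishes in $\F_q$. The polynomial
$$(a_0,\dots,a_r)\longmapsto\lambda\bigl((a_0t_0+\dots+a_rt_r)^d\bigr)$$
is therefore nonzero. Its degree is $d<q$, so it does not vanish on all of $\F_q^{r+1}$. We may thus choose a linear form $u_0$ in $t_0,\dots,t_r$, with coefficients in $\F_q$, such that
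$$c:=\lambda(u_0^d)\ne0.$$
Complete it to a basis $u_0,\dots,u_r$ of the space of linear forms. The identity
$$t_0x_0+\dots+t_rx_r=u_0y_0+\dots+u_ry_r$$
defines a linear automorphism $(x_0,\dots,x_r)\mapsto(y_0,\dots,y_r)$ of $V^{r+1}$.

Now fix $y_1,\dots,y_r$ and let $y_0=v+z$ run over a coset $v+V_0$. The function
$$P(z):=\lambda\bigl(f(u_0(v+z)+u_1y_1+\dots+u_ry_r)\bigr)$$
is a polynomial of degree $d$ on $V_0$, and its homogeneous part of degree $d$ is
$$\lambda\bigl(u_0^df(z)\bigr)=cf(z).$$
By \eqref{deligne}, the average of $\psi(P(z))$ over $V_0$ has absolute value at most $(d-1)^sq^{-s/2}$. Averaging over the cosets and over $y_1,\dots,y_r$ gives \eqref{slambda}.
\end{proof}

\begin{rema}\upshape
The hypothesis on $p$ cannot be dropped from the proposition. If $p$ is odd, $r=1$, and $f$ is the Fermat form of degree $d=p+1$, the monomial $t_0^2t_1^{d-2}$ never occurs in $f_\bx$. The proof only uses $q>d$ and the fact that the multinomial coefficients of degree $d$ are prime to $p$. For $r=1$, it therefore also applies when $d+1$ is a power of $p$ and $q>d$.
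\end{rema}

\subsection{The number of rational linear spaces}

\begin{theo}\label{main}
Let $X\subset\P^{n+1}_{\F_q}$ be a smooth hypersurface of degree $d\ge2$. Assume $p>d$ and $n\ge2r\ge2$, and set $m:=\binom{d+r}{r}$. We have
$$\Bigl|\frac{N_1(F_r(X))}{N_1(\Gr(r,\P^{n+1}))}-\frac1{q^m}\Bigr|<\Bigl(\frac{d}{\sqrt q}\Bigr)^{n+2}.$$
\end{theo}

\begin{proof}
Let $\eta$ be the proportion of linearly dependent tuples in $V^{r+1}$. In such a tuple, some $x_i$ lies in the span of $x_0,\dots,x_{i-1}$. Since $n\ge 2r$, we get
$$\eta\le\sum_{i=0}^rq^{i-(n+2)}<q^{r+1-(n+2)}\le q^{-(n+2)/2}.$$
Let $\alpha$, $\beta$, and $\gamma$ be the proportions of solutions of $f_\bx=0$ among all tuples, independent tuples, and dependent tuples, respectively. Then $\alpha=(1-\eta)\beta+\eta\gamma$, hence $|\alpha-\beta|\le\eta$. All subspaces of dimension $r+1$ have the same number of bases, so
$$\beta=N_1(F_r(X))/N_1(\Gr(r,\P^{n+1})).$$
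Proposition~\ref{equi}, with $V_0=V$, now gives
$$|\beta-q^{-m}|<\bigl((d-1)^{n+2}+1\bigr)q^{-(n+2)/2}\le d^{\,n+2}q^{-(n+2)/2}.$$
This proves the theorem.
\end{proof}

\begin{coro}\label{exist}
Let $X\subset\P^{n+1}_{\F_q}$ be a smooth hypersurface of degree $d\ge2$. If
$$p>d,\qquad n+2>2m,\qquad\text{and}\qquad q\ge d^{\,2(n+2)/(n+2-2m)},$$
then $X$ contains an $r$-plane defined over $\F_q$. Moreover, every hypersurface of degree $d$ in $\P^r_{\F_q}$ is a section of $X$ by an $r$-plane defined over $\F_q$.
\end{coro}

For lines, and still assuming $p>d$, each column of the following table gives a sufficient condition.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|cccc|}
\hline
n\ge&3d+1&4d+2&6d+4&10d+8\\
\hline
q\ge&d^6&d^4&d^3&d^{5/2}\\
\hline
\end{array}$$

\begin{proof}
Since $m\ge r+1$, we have $n\ge2r$. The condition on $q$ says that $(d/\sqrt q)^{n+2}\le q^{-m}$, so Theorem~\ref{main} gives $N_1(F_r(X))>0$. The proof of that theorem applies without change to the proportion of independent tuples such that $f_\bx=g$, for any $g\in W$. This gives the second statement.
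\end{proof}

The estimate also has a geometric consequence. In characteristic $0$, it is contained in \cite[Theorem~1.3]{br}, which has a somewhat larger range. The point here is the bound on the characteristic.

\begin{coro}\label{irred}
Let $X\subset\P^{n+1}$ be a smooth hypersurface of degree $d\ge2$ over a field of characteristic $0$ or $p>d$. If $n+2>2m$, the scheme $F_r(X)$ is geometrically irreducible of dimension $\delta$.
\end{coro}

\begin{proof}
Assume first that the field is $\F_q$. By Theorem~\ref{main}, the number of $\F_{q^e}$-points of $F_r(X)$ is equivalent to $q^{e\delta}$ as $e\to\infty$. By the Lang--Weil estimate, $F_r(X)$ has dimension $\delta$ and a single geometric component of that dimension. It has no smaller components (Section~\ref{sfano}).

In general, consider the $\Z[1/d!]$-scheme of finite type which parametrizes smooth hypersurfaces. The set of points where the conclusion holds is constructible (\cite[(9.2.6.1) and (9.7.7)]{ega}). It contains all closed points, hence it is the whole scheme.
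\end{proof}

\subsection{Smooth hypersurfaces with no lines}

\begin{exam}\upshape\label{fermat}
Assume that $d+1$ is prime and $p>d$. Set $K:=\F_{q^{d+1}}$. The form $\Tr_{K/\F_q}(x^d)$ on the $\F_q$-vector space $K$ becomes the Fermat form over $K$. It defines a smooth Fano hypersurface $X$ of dimension $n=d-1$.

If $\alpha,\beta\in K$ spanned a line in $X$, we would have
$$\sum_{i=0}^{d}\bigl(\alpha^{q^i}t_0+\beta^{q^i}t_1\bigr)^d=0.$$
Since $\beta/\alpha\notin\F_q$ and $d+1$ is prime, these $d+1$ linear forms are pairwise nonproportional. Their $d$th powers are then linearly independent, by the Vandermonde determinant and because $p>d$. Thus $X$ contains no $\F_q$-lines, however large $q$ is.
\end{exam}

\section{Mildly singular hypersurfaces}

\subsection{Lines through a general point}

Let $\kk$ be a field of characteristic $0$ and let $X\subset\P^{n+1}_\kk$ be a normal hypersurface. Choose a projective resolution $\pi\colon Y\to X_{\bar\kk}$ which is an isomorphism over the smooth locus and such that $\pi^{-1}(\Sing(X))$ is a union of prime divisors $E_i$. Write
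$$K_Y=\pi^*K_X+\sum_ia_iE_i.$$
We say that $X$ is \emph{mildly singular} if $\pi$ can be chosen so that all the discrepancies $a_i$ are at least $2$. Smooth hypersurfaces are mildly singular, and for them the next statement is well known.

\begin{theo}\label{mild}
Let $X\subset\P^{n+1}_\kk$ be a mildly singular hypersurface of degree $d\ge2$, with $n\ge d+1$. For $x$ in a dense open subset of $X$, the scheme $F(X,x)$ is geometrically irreducible. Exactly one geometric component of $F(X)$ parametrizes lines that cover $X$, and this component is defined over $\kk$.
\end{theo}

\begin{proof}
The set of points $x$ for which $F(X,x)$ is geometrically irreducible is constructible. For the first statement, we may therefore assume that $\kk$ is algebraically closed and uncountable and that $x$ is very general. Set $y:=\pi^{-1}(x)$.

Let $B\subset F(X,x)$ be an irreducible subvariety. After replacing $B$ with a smooth dense open subset, we can parametrize its lines by a morphism $B\times\P^1\to X$ which sends $B\times\{0\}$ to $x$. The induced rational map to $Y$ is defined outside a subset of codimension at least $2$. After shrinking $B$ again, it is a morphism.

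Composing with the automorphisms of $\P^1$ that fix $0$, we obtain a family of dimension $\dim(B)+2$ of distinct morphisms $(\P^1,0)\to(Y,y)$. Let $\widetilde L\subset Y$ be the strict transform of a line $L$ of $B$. Since $-K_X\cdot L=n+2-d$, Section~\ref{sfree} gives
\begin{equation}\label{dimb}
\dim(B)\le-K_Y\cdot\widetilde L-2=n-d-\sum_ia_i\,(E_i\cdot\widetilde L).
\end{equation}
The curve $\widetilde L$ is contained in no $E_i$, and it meets one of them if $L$ meets $\Sing(X)$. Hence $F(X,x)$ has dimension at most $n-d$, and the lines that meet $\Sing(X)$ form a subset of dimension at most $n-d-2$.

Being defined by $d$ equations in $\P^n$, the scheme $F(X,x)$ is a complete intersection of dimension $n-d\ge1$. It is therefore Cohen--Macaulay and connected.

If $L\in F(X,x)$ avoids $\Sing(X)$, its normal bundle $N_{L/X}$ is globally generated of degree $n-d$. The tangent space $H^0(L,N_{L/X}(-1))$ then has dimension $n-d$, so $F(X,x)$ is smooth at $L$. Thus $F(X,x)$ is regular in codimension $1$, hence normal by Serre's criterion. Being connected, it is irreducible.

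It follows that the universal line over $F(X)$ has exactly one geometric component which dominates $X$. The universal line is a $\P^1$-bundle, so this component comes from a unique component of $F(X)$. By uniqueness, the latter is Galois-invariant.
\end{proof}

\begin{exam}\upshape
Let $d$ be even and let $g_1,\dots,g_c$ be general forms of degree $d/2$, with $3\le c\le n+1$. The hypersurface $g_1^2+\dots+g_c^2=0$ is singular exactly along the smooth subvariety $g_1=\dots=g_c=0$. Blowing up this subvariety resolves it, with discrepancy $c-3$. For $c=5$, the theorem applies, although the singular locus has codimension $4$ in $X$ for all $n$ and $d$. Discrepancy $1$ is not enough: a quadric of rank $4$ has two covering families of lines.
\end{exam}

\subsection{Existence of lines in large characteristics}

\begin{coro}\label{large}
Let $d\ge2$ and $n\ge d+1$.
\begin{itemize}
\item[a)] Let $X\subset\P^{n+1}$ be a mildly singular hypersurface of degree $d$ over a number field. Its reduction modulo all but finitely many primes contains a line defined over the residue field.
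\item[b)] There is a constant $p_0(d)$, independent of $n$, such that every smooth hypersurface of degree $d$ in $\P^{n+1}_{\F_q}$ contains an $\F_q$-line when $p\ge p_0(d)$.
\end{itemize}
\end{coro}

\begin{proof}
The component given by Theorem~\ref{mild} remains geometrically irreducible modulo almost all primes. Item a) then follows from the Lang--Weil estimate.

For b), Corollary~\ref{exist} shows that $p\ge d^4$ suffices when $n\ge4d+2$. We may therefore fix $n$. Let $S$ be the $\Z$-scheme of smooth hypersurfaces of degree $d$ in $\P^{n+1}$. Call a point of $S$ good if, on the corresponding hypersurface $X$, the scheme $F(X,x)$ is geometrically irreducible for a dense set of points $x$.

Good points form a constructible subset of $S$ (\cite[(9.5.3) and (9.7.7)]{ega}). By Theorem~\ref{mild}, it contains all points of characteristic $0$. The image of its complement in $\Spec(\Z)$ is constructible and misses the generic point, hence is finite.

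For $p$ outside this finite set, $F(X)$ has a unique covering geometric component, which is defined over $\F_q$. Its degree in the Pl\"ucker embedding is bounded in terms of $d$ and $n$. By the Lang--Weil estimate, it has an $\F_q$-point once $p$, hence $q$, is large enough.
\end{proof}

\section{Arbitrary hypersurfaces}

\subsection{Zero-cycles of degree one}

For a prime number $\ell$ and a positive integer $j$, we denote by $j_\ell$ the largest power of $\ell$ that divides $j$. If extensions of degree prime to $\ell$ are allowed, the degrees in the Chevalley--Warning theorem can be replaced with their $\ell$-parts.

\begin{prop}\label{lpart}
Let $Z\subset\P^M_{\F_q}$ be defined by forms of positive degrees $d_1,\dots,d_s$ and let $\ell$ be any prime number. If $\sigma:=\sum_i(d_i)_\ell\le M$, the scheme $Z$ has a closed point of degree prime to $\ell$.
\end{prop}

\begin{proof}
Assume the contrary. Set $P(a):=\chi(\cO_{\P^M}(a))=\binom{a+M}{M}$. Let $\tau$ be the shift operator on functions on $\Z$, defined by $(\tau Q)(a)=Q(a-1)$. The homology sheaves of the Koszul complex of the forms are supported on $Z$. Lemma~\ref{dev}, applied to all their twists, gives
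\begin{equation}\label{kos}
(1-\tau^{d_1})\cdots(1-\tau^{d_s})P\equiv0\pmod\ell.
\end{equation}
Write $d_i=b_i(d_i)_\ell$. In $\F_\ell[\tau]$, we have
$$1-\tau^{d_i}=(1-\tau)^{(d_i)_\ell}\,(1+\tau+\dots+\tau^{b_i-1})^{(d_i)_\ell}.$$
The operator in \eqref{kos} is therefore congruent to $u(\tau)(1-\tau)^\sigma$, where $u(1)\ne0$ in $\F_\ell$. Apply $(1-\tau)^{M-\sigma}$ to \eqref{kos}. Since $(1-\tau)^MP$ is the constant function $1$, we get $u(1)=0$, a contradiction.
\end{proof}

\begin{theo}\label{index}
Let $X\subset\P^{n+1}_{\F_q}$ be any hypersurface of degree $d\ge2$ and let $r\ge1$. If
$$n+1-r\ge\Bigl(1+\frac12\log_2d\Bigr)\binom{d+r-1}{r},$$
the scheme $F_r(X)$ has a zero-cycle of degree $1$.
\end{theo}

The Chevalley--Warning theorem gives a rational $r$-plane when the left side is at least $\binom{d+r}{r+1}=\frac{d+r}{r+1}\binom{d+r-1}{r}$ (\cite[Theorem~1.2]{fgims}). For fixed $r$, the theorem replaces a factor linear in $d$ with a logarithmic one.

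\begin{proof}
Fix a prime number $\ell$. It is enough to find an $r$-plane in $X$ over an extension of degree prime to $\ell$. With the notation \eqref{wj}, set
$$\sigma_r:=\sum_{j=1}^d j_\ell\,w_j,$$
and let $\sigma_0:=d_\ell$. We have $\sigma_0\le\sigma_1\le\dots\le\sigma_r$.

The sequence $(w_j)$ is nonincreasing, so $\sum_{b\mid j}w_j\le\frac1b\sum_jw_j$ for each positive integer $b$. Moreover,
$$j_\ell=1+\sum_{i\ge1,\ \ell^i\mid j}(\ell^i-\ell^{i-1}).$$
Combining these two facts, we obtain
$$\sigma_r\le\Bigl(1+\Bigl(1-\frac1\ell\Bigr)\log_\ell d\Bigr)\sum_{j=1}^dw_j\le\Bigl(1+\frac12\log_2d\Bigr)\binom{d+r-1}{r}\le n+1-r.$$
Hence $\sigma_i\le n+1-i$ for all $i\in\{0,\dots,r\}$.

By Proposition~\ref{lpart}, $X$ has a point over an extension of degree prime to $\ell$. Suppose that we have found an $(i-1)$-plane $\Lambda\subset X$ over such an extension, with $1\le i\le r$. Apply the proposition over that field to the subscheme of $\P^{n+1-i}$ which parametrizes the $i$-planes in $X$ containing $\Lambda$. It gives an $i$-plane over a further extension of degree prime to $\ell$. The theorem follows by induction.
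\end{proof}

\subsection{Singular hypersurfaces with no lines}

The bound $n\ge d+1$ of Corollary~\ref{large} fails for arbitrary hypersurfaces, even for geometrically integral ones and for large $p$.

\begin{exam}\upshape\label{norm}
Let $q$ be arbitrary, let $d=2a+1$ be an odd prime, and set $K:=\F_{q^d}$. Let $g_1$ be the norm form of $\F_{q^a}/\F_q$, and let $g_2$ be the restriction to a hyperplane of the norm form of $\F_{q^{a+1}}/\F_q$. We view both as forms in $y\in\F_q^a$; neither has a nontrivial rational zero. The equation
$$\Nm_{K/\F_q}(x)=g_1(y)g_2(y)$$
defines a hypersurface $X\subset\P(K\oplus\F_q^a)$ of degree $d$ and dimension $(3d-5)/2$. Over $\overline{\F_q}$, the equation reads $x_1\cdots x_d=g_1(y)g_2(y)$. It has degree $1$ in $x_1$, with coprime coefficients, so $X$ is geometrically integral.

No rational point of $X$ satisfies $x=0$. On a rational line in $X$, we would therefore have $x=\alpha t_0+\beta t_1$, with $\alpha$ and $\beta$ independent over $\F_q$. Since $d$ is prime, $\beta/\alpha$ generates $K$, and $\Nm_{K/\F_q}(\alpha t_0+\beta t_1)$ is irreducible over $\F_q$. It cannot be a product of forms of degrees $a$ and $a+1$. Hence $X$ contains no $\F_q$-lines.
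\end{exam}

We do not know whether a bound on $n$ linear in $d$ forces every hypersurface to contain an $\F_q$-line when $q$ is large in terms of $d$. This would be an analogue for lines of Ax's conjecture on pseudo algebraically closed fields, proved in characteristic $0$ in \cite{kolax}. Theorems~\ref{mild} and~\ref{index} are evidence in that direction.

\end{document}
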